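\documentclass[letterpaper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\Kh}{\mathcal H}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\proofpart}[1]{\medskip\noindent\textit{#1.}\ }

\begin{document}

\title{Mirror links have dual Khovanov spectra with opposite twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the mirror duality of odd and unified Khovanov homology to stable homotopy theory. The Khovanov spectra $\X_l(L)$ of Sarkar, Scaduto and Stoffregen extend to all integers $l$, and $\X_l(L^!)$ is Spanier--Whitehead dual to $\X_{-l}(L)$, where $L^!$ is the mirror of $L$. The unified spectra of $L$ and $L^!$ are equivariantly dual. To control the dependence on $l$ we show that the signs of odd Khovanov homology are pulled back from a triple loop space. It follows that the sum of the even and odd Bockstein operations has vanishing fourth power, which disproves two conjectures of Putyra and Shumakovitch. In particular, the action of the whole Steenrod algebra on the cohomology of $\X_l(L)$ depends only on $l$ modulo $4$, and the odd spectrum of $L^!$ has the same Steenrod module as the dual of $\X_3(L)$.
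\end{abstract}

\maketitle

\section{Introduction}

Khovanov's categorification of the Jones polynomial \cite{Kh} turns the identity $J_{L^!}(q)=J_L(q^{-1})$ into a duality between the complexes of a link $L$ and of its mirror $L^!$. Lubawski and Putyra \cite{LP} proved the same for the odd homology of Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS}, and for Putyra's unified complex \cite{Pu}. The latter is defined over $\Z_\xi:=\Z[\xi]/(\xi^2-1)$ and gives the even and odd complexes at $\xi=1$ and $\xi=-1$ (the parameter is called $\pi$ in \cite{LP}). They also showed that the generalized complex is a sum of copies of the unified one, so that nothing is left to do at the level of chains.

These homology theories have since been refined to spectra. The even spectrum is due to Lipshitz and Sarkar \cite{LS}, and its mirror duality to Lawson, Lipshitz and Sarkar \cite{LLS}. Sarkar, Scaduto and Stoffregen \cite{SSS} built a unified spectrum $\X_u(L)$ and a sequence $\X_l(L)$, $l\ge0$, in which $\X_0$ is the even spectrum and $\X_1$ the odd one. They asked whether $\X_1(L^!)$ is dual to $\X_1(L)$. It is not: Sch\"utz \cite{Sc} found two second Steenrod squares on odd homology that violate this duality, and Rajapakse \cite{Ra} identified them with those of $\X_1$ and $\X_3$. She also proved that $\Sq^2$ on $\X_l$ depends only on $l$ modulo $4$. She asked whether $\X_1(L^!)$ is dual to $\X_3(L)$, or at least to $\X_l(L)$ for some $l\equiv3\pmod 4$.

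We find the duality that does hold. The index $l$ is the multiplicity of a twist by the sign representation, so it may be negative, and in each quantum degree $j$
\[
  \X^j_l(L^!)\simeq\X^{-j}_{-l}(L)^\vee,\qquad \X^j_u(L^!)\simeq\X^{-j}_u(L)^\vee ,
\]
where $\vee$ denotes the Spanier--Whitehead dual (Theorem~\ref{thm:duality}). Passing to chains recovers the duality of \cite{LP}, and $l=0$ is the duality of \cite{LLS}. For a fixed link the family $\X_l(L)$ is periodic, with period a power of two, which answers the weaker of Rajapakse's two questions affirmatively.

The harder problem is to compare the twists $-1$ and $3$ for all links at once. In cohomology the twist is governed by the sum $\beta=\beta_e+\beta_o$ of the even and odd Bockstein operations on $\Kh(L;\F_2)$, the Khovanov homology modulo two. Putyra and Shumakovitch \cite{PS} found $\beta^3\ne0$ for the torus knot $T_{5,6}$ and conjectured that no power of $\beta$ vanishes identically. We show that, on the contrary,
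\[
  \beta^4=0\quad\text{for every link}
\]
(Theorem~\ref{thm:bockstein}). Hence all Steenrod operations on $\X_l(L)$ depend only on $l$ modulo $4$, and none of them distinguishes $\X_1(L^!)$ from the dual of $\X_3(L)$. The two spectra are equivalent whenever the homology in each quantum degree occupies at most four consecutive degrees. We do not know whether they are always equivalent.

The reason for the exponent four is geometric. Roughly speaking, a dot on a circle is a particle on a disk that the circle bounds below the plane of the diagram, and the signs of the odd theory record permutations of these particles. Particles in three-space are described by $\Omega^3S^3$, where the sign class has vanishing fourth power. Most of the paper is spent on making this precise.

\subsection*{Organization of the paper}
Section~\ref{sec:basic} recalls the unified cube, defines the twisted spectra, and introduces the sign class of a diagram. In Section~\ref{sec:space} we attach to a diagram a space $T$, maps out of which produce classes with vanishing fourth power. Section~\ref{sec:signs} shows that the sign class is one of them. The main results are in Section~\ref{sec:applications}: first the dependence of $\X_l(L)$ on $l$, and then the duality.

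\section{Basic definitions}\label{sec:basic}

\subsection{The unified cube}\label{sec:cube}
We use the conventions of \cite[Section 2]{SSS}. Let $D$ be a link diagram with $n$ crossings, $n_+$ positive and $n_-$ negative. For $v\in\{0,1\}^n$ let $\Lambda(D_v)$ be the $\Z_\xi$-algebra generated by the circles of the resolution $D_v$, subject to $a^2=0$ and $ab=\xi ba$. A \emph{state} is a vertex $v$ together with a set of \emph{dotted} circles of $D_v$. The product of these circles is a basis element, well defined up to $\xi$. If $k$ out of $r$ circles are dotted, its homological degree is $|v|-n_-$ and its quantum degree is $r-2k+|v|+n_+-2n_-$.

A merge acts by the algebra map $m$ that identifies two circles. A split acts by $\Delta(\omega)=(a_1+\xi a_2)\tilde\omega$, where $a_1,a_2$ are the new circles, ordered by an arrow at the crossing, and $\tilde\omega$ is any lift of $\omega$. Let $q$ be a point of $D$ away from the crossings and $a_q$ the circle through it. Every edge map $d$ satisfies
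\begin{equation}\label{eq:linear}
  d(\omega a_q)=d(\omega)a_q .
\end{equation}

A face of the cube determines a cobordism, and the composition of edge maps across the face is nonzero if and only if all components have genus at most one. On a component of genus zero there is one term for each choice of a \emph{special} boundary circle. The special circle is a dotted input or an undotted output; the other inputs are undotted and the other outputs are dotted.

A square with a component of genus one is a \emph{ladybug}. The corresponding part of the partially resolved diagram has two vertices joined by four arcs. It resolves to one circle at the initial and final vertices of the square, and to two circles at each middle vertex. Along either side of the square $1\mapsto(1+\xi)a$, and the two terms differ by which middle circle is undotted.

An \emph{edge assignment} multiplies each edge map by $1$ or $\xi$ so that all squares commute. On a ladybug it matches the terms of the two sides that have equal coefficients. The undotted middle circles of matched terms share one arc, so that a matching is the same as a pair of opposite arcs. Exactly two rules for choosing such a pair are invariant under orientation-preserving homeomorphisms of $S^2$, and a reflection exchanges them. The edge assignments that follow these rules are those of type X and of type Y. We fix one type throughout.

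\subsection{Twisted Khovanov spectra}
Let $C_2=\{1,\xi\}$. The signed Burnside category $\B$ has finite sets as objects, correspondences whose elements are labeled by $C_2$ as morphisms, and label-preserving bijections as $2$-morphisms. The transposed matrices of the edge maps in quantum degree $j$ define a functor $F^j_D$ from the cube to $\B$, with arrows pointing towards $(0,\dots,0)$ \cite[Section 5.1]{SSS}. Such a functor is determined up to isomorphism by its values on edges and squares. Here the bijections on squares are forced by the labels, so $F_D^j$ is determined by the matrices. We need two known results.

\begin{theorem}[{\cite[Theorem 1.7]{SSS}}]\label{thm:invariance}
The functors $F^j_D$ of two diagrams of one link, shifted by $-n_-$, are connected by face inclusions and by natural transformations that induce homotopy equivalences of complexes over $\Z_\xi$.
\end{theorem}

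\begin{theorem}[\cite{Gl}, see also \cite{Ha}]\label{thm:universal}
The category $\B$ is the free semiadditive $\infty$-category on $BC_2$. In particular, evaluation on a one-element set is an equivalence between functors from $\B$ to spectra that preserve finite sums and spectra with a $C_2$-action.
\end{theorem}

Actions on spectra are always understood in the Borel sense, i.e.\ as module structures over $\Sph[C_2]$.

\begin{definition}
Let $A$ be a spectrum with a $C_2$-action and $R_A$ the corresponding functor on $\B$. Define $\X^j_A(D)$ as the total cofiber of the cube $R_A\circ F^j_D$, desuspended $n_-$ times. We write $\X_u$ for $A=\Sph[C_2]$, and $\X_l$ for $A=S^{l\lambda-l}$, where $\lambda$ is the sign representation and $l\in\Z$.
\end{definition}

Theorem~\ref{thm:universal} gives
\begin{equation}\label{eq:tensor}
  \X^j_A(D)\simeq\X^j_u(D)\otimes_{\Sph[C_2]}A .
\end{equation}
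The cellular cochains of $\X_u$ form the unified complex. Hence $\X^j_u$ is a link invariant as an $\Sph[C_2]$-module, by Theorem~\ref{thm:invariance}, and every $\X_A^j$ is a link invariant as well.

\begin{lemma}
For $l\ge0$ the spectrum $\X_l$ is the one constructed in \cite{SSS}. The same holds for $\X_u$.
\end{lemma}
\begin{proof}
For $k\ge l$ consider the following topological category $\mathrm{Box}_k$. Its objects are finite sets, each element of which carries a $k$-dimensional box. A morphism is an isomorphism class of a labeled correspondence $P$ together with disjoint little boxes, one for each element of $P$, inside the box of its source. Composition inserts boxes into boxes, and reflects the first $l$ coordinates inside a box labeled $\xi$. Collapsing onto the little boxes is a functor from $\mathrm{Box}_k$ to pointed spaces, which takes a set to a wedge of $k$-spheres.

The spaces of configurations of boxes are $(k-2)$-connected and the automorphisms of $P$ act freely on them. Therefore the colimit of the categories $\mathrm{Box}_k$ is $\B$. The collapse functors, desuspended $k$ times, assemble into a functor from $\B$ to spectra. It preserves sums and takes a point to $S^{l\lambda-l}$, so it is $R_{S^{l\lambda-l}}$.

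A spatial refinement in \cite[Section 4]{SSS} is a homotopy coherent lift of $F^j_D$ to $\mathrm{Box}_k$, followed by the collapse, and the realization is its iterated mapping cone. This proves the first claim. For $\X_u$ use two spheres for each element and let $\xi$ exchange them.
\end{proof}

\subsection{The sign class}
Let $\mathcal C$ be the category whose objects are the states of $D$, in all quantum degrees, and whose morphisms are the elements of the correspondences of the functors $F^j_D$. A morphism over a face of the cube factors uniquely through each vertex of that face. Hence the classifying space of $\mathcal C$ is a cube complex $K$ with one cell for each morphism. Its vertices are the states and its edges are the nonzero entries of the edge maps. There is a projection $K\to I^n$ that maps each closed cell isomorphically onto a face. A connected cobordism with at most three saddles has genus at most one, so
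\begin{equation}\label{eq:covered}
  \text{every face of $I^n$ of dimension at most three lies under a cell of $K$.}
\end{equation}

\begin{definition}
The labels define a functor $\mathcal C\to C_2$. Its class $x\in H^1(K;\F_2)$ is the \emph{sign class} of $D$.
\end{definition}

The double cover classified by $x$ has fiber $\{\omega,\xi\omega\}$ over a state with monomial $\omega$, and the edge maps give the transport.

The operation $\beta=\beta_e+\beta_o$ is the connecting homomorphism of the unified complex for the sequence of coefficients $0\to\F_2\to\F_2[C_2]\to\F_2\to0$, see \cite[Section 3]{PS}.

\begin{lemma}\label{lem:action}
If $x^k=0$, then $\beta^k=0$ on $\Kh(L;\F_2)$.
\end{lemma}
\begin{proof}
For a contravariant functor $M$ from $\mathcal C$ to $\F_2$-vector spaces, let $C(M)$ be the sum of its values on all states, with the sum of the maps along edges as the differential. This is a complex, because a morphism over a square has exactly two factorizations into edges. The functor $M\mapsto C(M)$ is exact and takes the constant functor $\F_2$ to the Khovanov complex modulo two. Therefore the Yoneda algebra $\mathrm{Ext}^*(\F_2,\F_2)=H^*(K;\F_2)$ acts on $\Kh(L;\F_2)$. The class $x$ is represented by the extension above, with $\mathcal C$ acting on $\F_2[C_2]$ through the labels. Hence it acts as $\beta$.
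\end{proof}

\section{A space over the cube}\label{sec:space}

\subsection{The construction}
Color the regions of $D$ as a checkerboard, with the unbounded one white. The circles of $D_v$ bound a smooth compact surface $B_v\subset\R^2$. It consists of the black regions and of a \emph{band} at each crossing where the resolution joins the two black corners. Orient the circles as the boundary of $B_v$ and define the \emph{charge} of a circle in a state by
\[
  c(C):=[\,C\text{ is dotted}\,]-[\,C\text{ is clockwise}\,],
\]
where a bracket is $1$ if the condition holds and $0$ otherwise.

If there are $r$ circles, then $(r-\chi(B_v))/2$ of them are clockwise. Along an edge of $K$, directed as the differential, the number of dots grows by $(1+\delta r)/2$, where $\delta$ denotes the increment. Hence the total charge grows by $(1+\delta\chi)/2$. This is $0$ if a band is added and $1$ if a band is removed. To correct the second case, punch a small hole in every band that belongs to a $0$-resolution. Its boundary is an \emph{auxiliary} circle. It is never dotted and by definition has charge $1$. From now on $B_v$ includes the holes, and \emph{the total charge is the same at both ends of every edge of $K$}.

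For a face $\tau$ of the cube let $N_\tau\subset\R^2$ be a thin closed neighborhood of the union of all circles $\partial B_v$, $v\in\tau$, and of the bands at the crossings unresolved in $\tau$. The holes are left open. We use one thickness for all faces, so that $N_\tau\subset N_{\tau'}$ whenever $\tau\subset\tau'$. The components of $N_\tau$ correspond to the components of the cobordism of $\tau$ and to the auxiliary circles at resolved crossings. The complement of $N_\tau$ has a black and a white part. Put
\[
  T_\tau:=\text{the mapping cone of }(N_\tau)_+\longrightarrow\pi_0(N_\tau)_+ .
\]
This is the wedge of the unreduced suspensions of the components of $N_\tau$. Thus it is homotopy equivalent to a wedge of $2$-spheres, and $\tilde H_2(T_\tau)=H_1(N_\tau)$. A circle $C$ contributes an oriented sphere $T_C$.

For a cell $\sigma$ of $K$ over $\tau$ write $N_\sigma=N_\tau$ and $T_\sigma=T_\tau$. Taking pointed homotopy colimits over the posets of cells, define
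\[
  T:=\hocolim_{\sigma\subset K}T_\sigma,\qquad T_\square:=\hocolim_{\tau\subset I^n}T_\tau .
\]
There is a projection $T\to T_\square$. The second poset has a greatest element, so $T_\square$ is homotopy equivalent to a wedge of $2$-spheres and
\begin{equation}\label{eq:H4}
  H^4(T_\square;\Z)=0 .
\end{equation}

\begin{lemma}\label{lem:cells}
Up to homotopy, $T$ is a CW complex with a base point and one $(k+2)$-cell for each pair $(\sigma,\Gamma)$, where $\sigma$ is a $k$-cell of $K$ and $\Gamma$ is a component of $N_\sigma$. The same holds for $T_\square$, and the projection maps cells onto cells. The $3$-cell of $(\sigma,\Gamma)$ is attached along the sum of the spheres $T_C$, $C\subset\Gamma$, at one end of $\sigma$ minus the corresponding sum at the other end.
\end{lemma}
\begin{proof}
Filter by the skeleta of $K$. All spaces involved are simply connected. It is therefore enough to show that the part over $(\sigma,\Gamma)$, relative to the part over $\partial\sigma$, has homology $\Z$ concentrated in degree $k+2$. This homology is computed by the complex $\bigoplus_{\tau\subset\sigma}H_1(N_\tau\cap\Gamma)$, with the summand $\tau$ in degree $k+2-\dim\tau$. An unresolved crossing outside $\Gamma$ merely shifts the complex by one, so assume that there are none.

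Erase the other components, and color the complement of $N_\tau\cap\Gamma$ in $S^2$ so that the colors next to it are unchanged. Alexander duality gives a natural exact sequence
\[
  0\to\Z\to H^0(\mathrm{black}_\tau)\oplus H^0(\mathrm{white}_\tau)\to H_1(N_\tau\cap\Gamma)\to0 .
\]
For the black part an unresolved band is the same as an absent one. Hence, in each coordinate of the cube, two of the three terms cancel. What remains is $H^0$ of the black part with all bands present, in degree $k+2$. This group is $\Z$, because $\Gamma$ is connected. In the same way the white part, now with all bands absent, contributes $\Z$ in this degree, and so does the constant term. The homology is thus $\Z^2/\Z\cong\Z$.

For $k=1$ it is the kernel of the map from the free group on the circles at the two ends onto $H_1(\Gamma)$. The stated difference is the boundary of the band, or zero for a cylinder, so it lies in the kernel. Being primitive, it generates the kernel.
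\end{proof}

The next construction is where we use that the circles lie in the plane. Let $f\colon S^2\to[-1,1]$ be continuous, and equal to $1$ on the black part and to $-1$ on the white part of the complement of $N_\tau$. It defines a collapse map
\[
  \gamma_f\colon S^2\to\Sigma(N_\tau)_+,\qquad p\mapsto(f(p),p).
\]
Let $Z_\tau$ be the space of pairs formed by such an $f$ and a null-homotopy of the composite $S^2\to\Sigma(N_\tau)_+\to\Sigma\pi_0(N_\tau)_+$. The functions form a convex set and the target is a wedge of circles. Hence $Z_\tau$ is contractible.

A point of $Z_\tau$ determines a map $S^3\to\Sigma T_\tau$, whose composite with the Puppe map to $\Sigma^2(N_\tau)_+$ is the suspension of $\gamma_f$. All this is natural in $\tau$, and $\hocolim_\sigma Z_\sigma\simeq K$. We obtain a map $K_+\wedge S^3\to\Sigma T$. Consequently, every pointed map $G\colon T\to Y$ induces a map
\begin{equation}\label{eq:Phi}
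  \Phi_G\colon K\longrightarrow\Omega^3\Sigma Y .
\end{equation}

\subsection{A class on a triple loop space}
From now on $Y$ is the third Postnikov stage of $S^2$. It is obtained from $S^2$ by attaching cells of dimension at least five, and its only nonzero homotopy groups are $\pi_2=\pi_3=\Z$. The map $\Omega^3S^3\to\Omega^3\Sigma Y$ induces an equivalence of fundamental groupoids. Thus each component of $\Omega^3\Sigma Y$ has fundamental group $\Z/2$. Let $w\in H^1(\Omega^3\Sigma Y;\F_2)$ be the class that is nonzero on every component. With $S^2$ in place of $Y$ the following fact is classical, cf.\ \cite{CLM}.

\begin{proposition}\label{prop:w4}
$w^4=0$.
\end{proposition}
\begin{proof}
Let $J=\Omega\Sigma Y$. By the theorem of James it splits stably as $\bigvee_{k\ge1}Y^{\wedge k}$. Let $y$ generate $H^2(Y;\Z)$ and let $e_k\in H^{2k}(J;\Z)$ correspond to $y^{\otimes k}$. Since $H^3(Y)=H^4(Y)=0$, we have
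\[
  H^2(J;\Z)=\Z e_1,\qquad H^3(J;\Z)=0,\qquad H^4(J;\Z)=\Z e_2 ,
\]
and $e_1^2=2e_2$ as in $\Omega S^3$. For the same reason $\Sq^1y=\Sq^2y=0$, so that $\Sq^2e_2=0$ by the Cartan formula.

The $2$-connected cover $W$ of $J$ is the circle bundle with Euler class $e_1$. By the Gysin sequence $H^4(W;\Z)$ is of order two and generated by $e_2$. On the other hand $H_3(W)=\pi_4(\Sigma Y)=\Z/2$. Hence $e_2$ is the integral Bockstein of the fundamental class $w_3\in H^3(W;\F_2)$, and
\[
  \Sq^2\Sq^1w_3=\Sq^2e_2=0 .
\]
Each component of $\Omega^3\Sigma Y$ is equivalent to $\Omega^2W$, where $w$ is obtained by looping $w_3$ twice. Therefore $w^4=\Sq^2\Sq^1w=0$.
\end{proof}

\section{Signs revisited}\label{sec:signs}

\begin{theorem}\label{thm:sign}
For every link diagram there is a map $G\colon T\to Y$ such that $\Phi_G^*w=x$. In particular, $x^4=0$.
\end{theorem}

We construct $G$ cell by cell, using Lemma~\ref{lem:cells}. Up to the $4$-cells it takes values in $S^2$. We shall not compute a single obstruction or sign. Instead, we arrange that neither changes when a dot is added, and then use that the cube is contractible.

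\proofpart{Inserting a dot}
A mapping cone has a coaction $T_\tau\to T_\tau\vee\Sigma(N_\tau)_+$, which is natural in $\tau$. Given $G\colon T_\tau\to S^2$ and $\kappa\colon\Sigma(N_\tau)_+\to S^2$, write $G+\kappa$ for the resulting map on $T_\tau$.

Let $q$ be a point on a circle that is not auxiliary, away from the bands unresolved in $\tau$. Let $\theta(q)\in\R/2\pi\Z$ be the direction of the oriented tangent at $q$. Near $q$ we have the arc length $s$ and the suspension coordinate $t$. Collapse $\Sigma(N_\tau)_+$ onto a small square in the $(s,t)$-plane, obtaining a map to $\R^2\cup\{\infty\}=S^2$, and then rotate $S^2$ through the angle $\pm\theta(q)$. The sign is fixed in the lemma below. Call the result $\kappa_q$. It is natural in $\tau$ and continuous in $q$, and it raises the degree on the sphere of the circle through $q$ by one.

\begin{lemma}\label{lem:loop}
For one choice of the sign the following holds. If $C$ is not auxiliary and the degree $c$ of $G\colon T_C\to S^2$ is the charge of the undotted circle $C$, then the loop $q\mapsto G+\kappa_q$, $q\in C$, is null-homotopic in the space of pointed maps $T_C\to S^2$.
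\end{lemma}
\begin{proof}
Each component of this space has fundamental group $\pi_3(S^2)=\Z$, measured by the Hopf invariant. Turning $T_C$ once about its axis, in the direction of $C$, makes a map of degree $m$ into a loop with invariant $m^2$, up to a universal sign that we normalize to be $+$.

Omit for a moment the rotation through $\pm\theta(q)$. Turning $G+\kappa_q$ is the same as turning $G$ and moving $q$ once around $C$. Hence moving $q$ alone gives a loop with invariant
\[
  (c+1)^2-c^2=2c+1 .
\]
If $C$ is counterclockwise, then $c=0$ and this is $1$. If $C$ is clockwise, then $c=-1$ and this is $-1$. In both cases it is the turning number of $C$. The omitted rotation adds the turning number, multiplied by a sign that does not depend on $C$. Choose the rotation so that the two cancel.
\end{proof}

\proofpart{Vertices}
For each circle $C$ that is not auxiliary choose a map $G^0_C\colon T_C\to S^2$ whose degree is the charge of the undotted circle. Lemma~\ref{lem:loop} provides a map $G^1_C$ and homotopies
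\[
  h_{C,q}\colon G^0_C+\kappa_q\simeq G^1_C
\]
that depend continuously on $q\in C$. Over a state define $G$ to be $G^0_C$ on undotted circles, $G^1_C$ on dotted ones, and a fixed map of degree one on each auxiliary circle. The degree on each sphere is then the charge.

\proofpart{Edges}
Let $e$ be an edge of $K$ and $\Gamma$ a component of $N_e$. A \emph{filling} is an extension of $G$ over the $3$-cell $(e,\Gamma)$, up to homotopy relative to the boundary. Fillings exist because charge is conserved, and they form a torsor over $\pi_3(S^2)=\Z$.

Suppose that $q$ lies on an undotted circle at both ends of $e$. By \eqref{eq:linear}, dotting these circles gives another edge $e\cdot q$ of $K$. Adding $\kappa_q$ to a filling for $e$, and applying the homotopies $h_{C,q}$ at the two ends, produces a filling for $e\cdot q$. We call this operation \emph{insertion at $q$}. It is a $\Z$-equivariant bijection. By continuity, it does not change when $q$ slides along a strand without meeting the unresolved band.

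If $\Gamma$ does not contain the unresolved crossing, take the constant filling. Otherwise $\Gamma$ comes from a figure eight, and its circles can be dotted in three ways. Call \emph{central} the way with no dots in the case of a merge, and the way with three dots in the case of a split. Choose the central filling arbitrarily, once for each edge of the cube. Each of the other two ways differs from the central one by a dot on one of the two loops of the figure eight. Define its filling by insertion at a point of this loop, or by the inverse operation. The point does not matter, because a loop with the crossing removed is connected. By construction,
\begin{equation}\label{eq:star}
  \text{the fillings for $e\cdot q$ are obtained from those for $e$ by insertion at $q$.}
\end{equation}
Note also that any two edges of $K$ over one edge of the cube are connected by the moves $e\mapsto e\cdot q$ and their inverses.

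\proofpart{Squares}
The obstruction to extending $G$ over the $4$-cells is a cocycle $o\in C^4(T;\Z)$. Its value $o(\sigma,\Gamma)$ depends only on the square of the cube, on $\Gamma$, and on the dots of the circles in $\Gamma$ at the four vertices. We claim that it does not depend on the dots.

Observe first that adding $\kappa_q$ to a map defined over $\partial\sigma$ does not change its obstruction. Indeed, $\kappa_q$ is defined over all of $\sigma$, so that adding it preserves extendability, and it commutes with the action of $\Z$ on fillings.

Suppose that $\Gamma$ corresponds to a component of genus zero. The ways of dotting it are indexed by the special circle. Let an input and an output circle share a point $q$. Then the way in which the input is special is obtained from the way in which the output is special by dotting the circle through $q$ at all four vertices, by \eqref{eq:linear}. The two obstructions agree, by \eqref{eq:star} and the observation. Since $\Gamma$ is connected, any two boundary circles are joined by a chain of such pairs. This proves the claim for genus zero. For a component that is an auxiliary circle there is nothing to prove.

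\proofpart{Ladybugs}
Here there are two ways of dotting, $A$ and $A'$. Let $G_A$ and $G_{A'}$ be the corresponding maps over the boundary of the square. Choose points $p$ and $p'$ on the opposite arcs given by the matching, so that $p$ lies on both undotted middle circles of $A$, and $p'$ on both undotted middle circles of $A'$. It is enough to show that
\[
  G_A+\kappa_p\simeq G_{A'}+\kappa_{p'} .
\]
At the initial vertex and at the middle vertices, the homotopies $h$ identify both maps with $G^1_C$ on every circle that is not auxiliary. At the final vertex use
\[
  G^1_C+\kappa_p\;\simeq\;G^0_C+\kappa_{p'}+\kappa_p\;\simeq\;G^0_C+\kappa_p+\kappa_{p'}\;\simeq\;G^1_C+\kappa_{p'} .
\]
The middle homotopy moves $\kappa_p$ and $\kappa_{p'}$, which have disjoint supports in the plane, past each other in the direction $t$.

These identifications extend over the four edges. On either split edge both maps become the central filling, by the definition of the fillings. On either merge edge they become the central filling with $\kappa_p$ and $\kappa_{p'}$ added in the two possible orders. Moving one past the other identifies them. This homotopy restricts to the chosen one at the final vertex, and it has no effect at the middle vertex, where $p$ and $p'$ lie on different circles. The claim follows.

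\proofpart{The extension}
By the claim and \eqref{eq:covered}, the cocycle $o$ is pulled back from a cochain on $T_\square$, and this cochain is a cocycle. It is a coboundary by \eqref{eq:H4}. We can therefore make $o$ vanish by changing the fillings by integers that depend only on the edge of the cube and on the component. Such a change preserves \eqref{eq:star}. Now $G$ extends over the $4$-cells. As a map to $Y$ it extends over all of $T$, because $\pi_k(Y)=0$ for $k\ge4$.

\proofpart{Comparison of signs}
By stabilization, the fundamental groupoid of $\Omega^3\Sigma Y$ is equivalent to that of $\Omega^\infty S^\infty$. The latter is symmetric monoidal and all its automorphism groups are $\Z/2$. For an object $\ell$ of odd degree the symmetry of $\ell\otimes\ell$ is the nontrivial automorphism.

Stably the coaction is a sum. Hence adding $\kappa_q$ to a map tensors its image under $\Phi$ with the object $\ell_q$ represented by
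\[
  S^3\to S^3,\qquad(p,t)\mapsto\big(f(p),\kappa_q(p,t)\big),
\]
naturally in the cell and continuously in $q$. Take $f$ to be linear across the strand near $q$. Then this map is the collapse onto a small ball in $\R^3$, with a frame that depends only on $\theta(q)$. The frame is the product of a rotation through $\theta(q)$ about the vertical axis and a rotation through $\pm\theta(q)$ about the normal to the strand. As $\theta$ makes a full turn, each factor generates $\pi_1SO(3)=\Z/2$, so their product is a contractible loop. We may thus identify all $\ell_q$ with one object $\ell$ of degree $\pm1$, continuously in $q$ and compatibly with edges.

For each vertex $v$ of the cube choose an isomorphism between the image under $\Phi_G$ of the undotted state and a power $\ell^{\otimes m(v)}$. Let $S$ be a state over $v$ with $k$ dots. Inserting the dots one after another gives an isomorphism
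\[
  \Phi_G(S)\cong\ell^{\otimes(m(v)+k)} .
\]
It does not depend on the points of insertion, by continuity of $h_{C,q}$. Exchanging the order of two dotted circles composes it with the symmetry of $\ell\otimes\ell$. The two isomorphisms $\Phi_G(S)\cong\ell^{\otimes(m(v)+k)}$ are therefore identified with the two monomials $\omega$ and $\xi\omega$ of $S$.

We have identified, over the vertices of $K$, the double covers classified by $\Phi_G^*w$ and by $x$. Their transports along edges differ by a $1$-cocycle $b$. Both transports commute with appending a dot, the first by \eqref{eq:star} and the second by \eqref{eq:linear}. Hence $b(e\cdot q)=b(e)$, and $b$ is pulled back from a cochain on $I^n$. This cochain is a cocycle by \eqref{eq:covered}, and so a coboundary. Thus $\Phi_G^*w=x$, and Proposition~\ref{prop:w4} completes the proof of Theorem~\ref{thm:sign}.\hfill$\square$

\section{Applications}\label{sec:applications}

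\subsection{Reduction of twists}
Besides $\beta_e$ and $\beta_o$, Putyra and Shumakovitch define integral operations $\varphi_{eo}$ and $\varphi_{oe}$ of degree one, from even to odd homology and back. They are given by $\varphi_{eo}[z]=[\frac12d_oz]$ and $\varphi_{oe}[z]=[\frac12d_ez]$, where $d_e$ and $d_o$ are the two differentials, and they reduce modulo two to $\beta_o$ and $\beta_e$. It is conjectured in \cite[Sections 3 and 4]{PS} that all powers of $\beta$, and all alternating compositions of $\varphi_{eo}$ and $\varphi_{oe}$, are nonzero operations. Both conjectures fail.

\begin{theorem}\label{thm:bockstein}
For every link $\beta^4=0$, and both alternating compositions of five integral operations vanish. The algebra of operations generated by the two Bocksteins is
\[
  \F_2\langle\beta_e,\beta_o\rangle\big/\big(\beta_e^2,\ \beta_o^2,\ (\beta_e\beta_o)^2+(\beta_o\beta_e)^2\big),
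\]
the group algebra of the dihedral group of order eight. In particular, the exponent four is optimal.
\end{theorem}
\begin{proof}
The equality $\beta^4=0$ follows from Theorem~\ref{thm:sign} and Lemma~\ref{lem:action}. Since $\beta_e^2=\beta_o^2=0$, it reads $(\beta_e\beta_o)^2=(\beta_o\beta_e)^2$.

The displayed algebra has dimension eight and is the group algebra of the group generated by the involutions $1+\beta_e$ and $1+\beta_o$. Its unique minimal ideal is spanned by $(\beta_e\beta_o)^2$. This element acts nontrivially for the connected sum of two copies of $T_{3,5}$ \cite[Section 3]{PS}, so there are no further relations.

Let $z$ be an even integral class with reduction $\bar z$. The composition of five integral operations sends $z$ to the integral odd Bockstein of $(\beta_e\beta_o)^2\bar z=(\beta_o\beta_e)^2\bar z$. This vanishes, because $\beta_e\bar z=0$. The other case is symmetric.
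\end{proof}

The next result extends Rajapakse's theorem on $\Sq^2$ to all Steenrod operations. Identify $H^*(\X^j_l(L);\F_2)$ with $\Kh^{*,j}(L;\F_2)$, and write $\Sq_{(l)}$ for the total Steenrod square of $\X_l^j(L)$.

\begin{theorem}[The reduction of twists]\label{thm:steenrod}
For all $l\in\Z$ we have $\Sq_{(l)}=(1+\beta)^l\,\Sq_{(0)}$. Consequently, the Steenrod module $H^*(\X^j_l(L);\F_2)$ depends only on $l$ modulo $4$. After inverting two, the spectrum $\X^j_l(L)$ depends only on $l$ modulo $2$.
\end{theorem}
\begin{proof}
By \eqref{eq:tensor}, $\X_l$ is the spectrum of homotopy orbits of $\X_u\wedge S^{l\lambda-l}$. Its cohomology is a module over $H^*(BC_2;\F_2)=\F_2[t]$. The class $t$ acts as the connecting homomorphism of $0\to\F_2\to\F_2[C_2]\to\F_2\to0$, that is, as $\beta$. The identification with $H^*(\X_0;\F_2)$ is multiplication by the Thom class $U$ of $l\lambda-l$, and $\Sq\,U=(1+t)^lU$. The Cartan formula gives the first statement. The second follows from $(1+\beta)^4=1+\beta^4=1$.

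Finally, the action on $S^{2\lambda-2}[\frac12]$ is trivial on homology. It is thus classified by a map from $BC_2$ to a simply connected space with uniquely $2$-divisible homotopy groups. Such a map is null-homotopic.
\end{proof}

For the spectra themselves we obtain a period that depends on the link. Let $\phi(d)$ be the number of integers $0<i\le d$ congruent to $0$, $1$, $2$ or $4$ modulo $8$.

\begin{proposition}\label{prop:period}
Let $d\ge2$. Suppose that the even and odd homology of $L$ in quantum degree $j$, with coefficients in all fields, is supported in one interval of $d+1$ consecutive degrees. Then $\X^j_l(L)$ depends only on $l$ modulo $2^{\phi(d)}$.
\end{proposition}
\begin{proof}
Shift the interval to $[0,d]$. In every residue field of $\Z_\xi$ we have $\xi=\pm1$, so the perfect module $\X^j_u$ has Tor-amplitude in $[0,d]$. Finitely generated projective $\Z_\xi$-modules are free \cite{Re}. Hence $\X_u^j$ is built from free $\Sph[C_2]$-cells of dimensions $0,\dots,d$, see \cite[Section 7.2.4]{Lu}.

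The ring map $\Sph[\Omega\RP^d]\to\Sph[C_2]$ is $(d-1)$-connected, so the attaching maps lift inductively. Thus $\X^j_u$ is extended from a module over $\Sph[\Omega\RP^d]$. By \eqref{eq:tensor}, $\X_A^j$ depends only on the restriction of $A$ to $\RP^d\subset BC_2$. Over $\RP^d$ the bundle $2^{\phi(d)}\lambda$ is stably trivial \cite{Ad}.
\end{proof}

\subsection{Duality}
Exchanging the source and the target of a correspondence is an equivalence $\B^{\mathrm{op}}\simeq\B$. For a cube $F$ in $\B$, let $F^t$ be the cube obtained by applying this equivalence and replacing each vertex $v$ with the opposite vertex $\bar v$. The next lemma is the isomorphism of Lubawski and Putyra, written in the conventions of Section~\ref{sec:cube}. The rescaling in its proof plays the role of their splitting degree.

\begin{lemma}\label{lem:transpose}
For every diagram $D$ of $L$ there is a diagram $D'$ of $L^!$, with the numbers $n_+$ and $n_-$ exchanged, such that $F^j_{D'}\cong(F^{-j}_D)^t$ for all $j$.
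\end{lemma}
\begin{proof}
Let $D^!$ be obtained from $D$ by changing all crossings, so that $D^!_{\bar v}=D_v$. Order the circles of each resolution. For $\eta\in\Lambda(D^!_{\bar v})$ and $\omega\in\Lambda(D_v)$ let $P_v(\eta,\omega)$ be the coefficient of the product of all circles in $\eta\omega$. A monomial pairs to $1$ or $\xi$ with the complementary monomial, which has the opposite bidegree, and to zero with all others.

A merge $m$ and the opposite split $\Delta$ satisfy $\Delta(\eta)\,\omega=\Delta(\eta\,m(\omega))$, and $\Delta$ takes the top monomial to the top monomial up to $\xi$. Let $d$ be the map of an edge $v\to v'$ for $D$, and $d^!$ the map of the opposite edge for $D^!$. It follows that
\[
  P_{v'}(\eta,d\omega)=
  \begin{cases}
    u\,P_v(d^!\eta,\omega)&\text{if $d$ is a merge,}\\
    u\,\xi^{|\eta|}P_v(d^!\eta,\omega)&\text{if $d$ is a split,}
  \end{cases}
\]
where $|\eta|$ is the number of dots and $u\in C_2$ depends only on the edge.

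Let $\mu(v)$ be the number of splits on a directed path from $(0,\dots,0)$ to $v$. It does not depend on the path. Replace $P_v$ with $\xi^{\mu(v)|\eta|}P_v$. This removes the factor $\xi^{|\eta|}$ in the second case, and multiplies $u$ by $\xi^{\mu(v)}$ in the first. Hence the transposed cube of $D$ is the cube of $D^!$ with some edge assignment, up to multiplying basis elements by $\xi$.

On a ladybug, passing to complementary monomials preserves the pair of opposite arcs. The new matching rule is thus again invariant under orientation-preserving homeomorphisms, so the assignment is of type X or Y. If it has the type we fixed, take $D'=D^!$. Otherwise let $D'$ be the reflection of $D$ in a line of the plane. This is also a diagram of $L^!$, and its resolutions are the reflections of those of $D^!$, which changes the type. In both cases the two functors have the same matrices up to the change of basis, and so they are isomorphic.
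\end{proof}

\begin{theorem}[Duality for twisted Khovanov spectra]\label{thm:duality}
Let $L$ be a link and $A$ a finite spectrum with a $C_2$-action. There is an equivalence
\[
  \X^j_A(L^!)\simeq\X^{-j}_{A^\vee}(L)^\vee ,
\]
natural in $A$. In particular, $\X^j_l(L^!)\simeq\X^{-j}_{-l}(L)^\vee$ for all $l\in\Z$, and $\X^j_u(L^!)\simeq\X^{-j}_u(L)^\vee$ as spectra with a $C_2$-action.
\end{theorem}
\begin{proof}
Compose the equivalence $\B\simeq\B^{\mathrm{op}}$, the functor $R_{A^\vee}$, and Spanier--Whitehead duality. The result is a covariant functor from $\B$ to spectra. It preserves sums, and its value on a point is $A^{\vee\vee}\simeq A$ with the given action. By Theorem~\ref{thm:universal} it is equivalent to $R_A$, naturally in $A$.

Together with Lemma~\ref{lem:transpose}, this shows that the cube $R_A\circ F^j_{D'}$ is dual to the cube $R_{A^\vee}\circ F^{-j}_D$. The dual of a total cofiber is the total fiber of the dual cube, and the total fiber of an $n$-cube is the $n$-fold desuspension of its total cofiber. Therefore
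\[
  \X^{-j}_{A^\vee}(D)^\vee\simeq\Sigma^{n_--n}\,\mathrm{tcof}\big(R_A\circ F^j_{D'}\big)=\X^j_A(D'),
\]
because $D'$ has $n-n_-$ negative crossings.

The dual of $S^{l\lambda-l}$ is $S^{l-l\lambda}$, which gives the statement about $\X_l$. The spectrum $\Sph[C_2]$ is self-dual compatibly with both its actions, so the statement about $\X_u$ follows from naturality.
\end{proof}

\begin{corollary}\label{cor:odd}
For every link $L$ the odd spectrum $\X^j_1(L^!)$ has the following properties.
\begin{enumerate}
\item It is dual to $\X^{-j}_{-1}(L)$, and also to $\X^{-j}_l(L)$ for $l=2^N-1$ and all large $N$.
\item For every prime $p$, its cohomology with coefficients in $\F_p$ is isomorphic to that of $\X_3^{-j}(L)^\vee$ as a module over the Steenrod algebra.
\item It is dual to $\X_3^{-j}(L)$ if the even and odd homology of $L$ in quantum degree $-j$, over all fields, is supported in one interval of four consecutive degrees.
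\end{enumerate}
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:duality} with Proposition~\ref{prop:period} for (1) and (3), noting that $\phi(3)=2$. For (2) use Theorem~\ref{thm:steenrod}: the Steenrod module of a finite spectrum determines that of its dual.
\end{proof}

\begin{remark}
The twist $-l$ in Theorem~\ref{thm:duality} is forced modulo $4$. The knot $T_{3,4}$ satisfies the hypothesis of Proposition~\ref{prop:period} with $d=2$ in every quantum degree, and its even and odd homology differ \cite[Section 3]{PS}. Moreover, $\X_0\not\simeq\X_2$ and $\X_1\not\simeq\X_3$ for this knot \cite[Theorem 1.1]{Ra}. Hence $\X_l(T_{3,4})\simeq\X_k(T_{3,4})$ in all quantum degrees if and only if $l\equiv k\pmod 4$.
\end{remark}

\begin{remark}
By Theorem~\ref{thm:duality}, the stronger of Rajapakse's questions asks whether $\X_{-1}(L)\simeq\X_3(L)$ for every link. This remains open. Theorem~\ref{thm:sign} shows that the real line bundle over $K$ with class $x$, taken four times, has trivial Stiefel--Whitney classes. It does not show that its sphere bundle is stably trivial. By Corollary~\ref{cor:odd}, a counterexample must have homology spread over at least five consecutive degrees in one quantum degree, and it cannot be detected by Steenrod operations.
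\end{remark}

\end{document}
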